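\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\modm}{\mathcal{M}}
\newcommand{\mbar}{\overline{\mathcal{M}}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\pol}{\mathrm{Pol}}
\newcommand{\rmax}{\widetilde{\max}}

\begin{document}

\title{Gromov widths, cone spheres and polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Hyperbolic spheres with $n$ cusps or cone points form a symplectic manifold under the Weil-Petersson form. We compute its Gromov width for every $n$ and all cone angles less than $2\pi$; for $n$ cusps it is $2\pi^2(n-3)$. We also prove the formula of Mandini and Pabiniak for the Gromov width of every smooth space of polygons in $\br^3$.
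\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 4$ and angles $\theta_1,\dots,\theta_n\in[0,2\pi)$. Put
\[ a_i=1-\frac{\theta_i}{2\pi},\qquad \va=(a_1,\dots,a_n),\qquad \chi=a_1+\dots+a_n-2 \]
and assume $\chi>0$. A sphere with $n$ labeled points then carries a unique conformal hyperbolic metric with cone angle $\theta_i$ at the $i$th point, where angle $0$ means a cusp \cite{HeiCla}. Its area is $2\pi\chi$. These metrics give the moduli space $\modm_{0,n}$ a Weil-Petersson symplectic form $\omega_{\va}$, recalled in Section~\ref{sec:form}.

The volumes of these manifolds are well understood \cite{AMNWei}. After volume, the basic measure of the size of a symplectic manifold $(M,\omega)$ is its {\em Gromov width} $w(M,\omega)$, the supremum of $\pi R^2$ over all standard balls of radius $R$ and dimension $\dim M$ that embed symplectically in $M$ \cite{GroPse}. As far as we know, the width of $(\modm_{0,n},\omega_{\va})$ has not been computed for $n\geq 5$, even for cusps.

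The closest earlier work concerns polygons. For $\vr=(r_1,\dots,r_n)$ with $r_i>0$, let $\pol(\vr)$ be the space of closed polygons in $\br^3$ with side lengths $r_i$, up to rigid motion. It is the symplectic quotient by $SO(3)$ of a product of spheres of areas $4\pi r_i$. We call $\vr$ {\em generic} if $\pol(\vr)$ is non-empty and no polygon lies in a line. In that case $\pol(\vr)$ is a smooth compactification of $\modm_{0,n}$ \cite{KMiSym,KlySpa}.

\begin{theorem}[Mandini-Pabiniak \cite{MPaGro}]
For generic $\vr$ the formula
\begin{equation} \label{eq:pol}
w(\pol(\vr))=2\pi\min_j\Big\{2r_j,\ \sum_{i\neq j}r_i-r_j\Big\}
\end{equation}
holds when $n=5$ and when $\pol(\vr)$ is symplectomorphic to a projective space. When $n=6$ the right hand side is a lower bound, and equality holds under an additional condition on $\vr$.
\end{theorem}

Their lower bounds come from the torus actions that bend a polygon along its diagonals, and the validity of (\ref{eq:pol}) in general was left open. We solve both the hyperbolic and the polygon problem. Write $x_+=\max(x,0)$.

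\begin{theorem} \label{th:wp}
Label the points so that $\theta_n$ is the largest angle. Then
\begin{equation} \label{eq:wp}
\begin{split}
w(\modm_{0,n},\omega_{\va})={}&\frac{n-3}{2}\,(4\pi^2-\theta_n^2)-\frac12\sum_{j<n}\theta_j^2\\
&+\frac12\sum_{j<n}\Big[(\theta_j+\theta_n-2\pi)_+^2+(2\pi-2\pi\chi-\theta_j-\theta_n)_+^2\Big].
\end{split}
\end{equation}
In particular the moduli space of spheres with $n$ cusps has width $2\pi^2(n-3)$.
\end{theorem}

\begin{theorem} \label{th:pol}
Formula (\ref{eq:pol}) holds for all $n\geq4$ and all generic $\vr$.
\end{theorem}

The two formulae have the same meaning. The width is the area of the curve traced out in the moduli space when the point of least weight moves and all the others stay fixed.

The link between the two problems is that the derivative of the Weil-Petersson class with respect to a weight is, up to a constant, the symplectic class of a polygon space. We prove a sharp lower bound for the degree of a polygon class on any curve through a given point of $\modm_{0,n}$. We then integrate this bound while the cone angles are opened one at a time, until the metric becomes flat or only four points remain. The result is the exact Seshadri constant of the Weil-Petersson class.

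The technique of removing a point by opening its angle to $2\pi$, and of differentiating in that angle, is due to Do and Norbury \cite{DNoWei}. It was extended to all chambers of weights by Anagnostou, Mullane and Norbury \cite{AMNWei}. The classes that occur as derivatives were studied as nef divisors by Alexeev and Swinarski \cite{ASwNef} and by Fedorchuk and Smyth \cite{FSmAmp}. The passage from Seshadri constants to balls goes back to McDuff and Polterovich \cite{MPoSym}.

Since $\omega_{\va}$ does not extend smoothly to a compactification, its class alone does not determine the width. Section~\ref{sec:form} gives the estimate needed at the boundary. Section~\ref{sec:class} bounds the degrees of curves, and Section~\ref{sec:ball} proves Theorems~\ref{th:wp} and~\ref{th:pol}.

\section{The symplectic form on the moduli space} \label{sec:form}

Throughout, $dd^c=\frac{i}{2\pi}\partial\bar\partial$. For $S\subset\{1,\dots,n\}$ we write $a_S=\sum_{i\in S}a_i$, and similarly $r_S$.

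\subsection{Varying the cone angles.}
Let $\rho_{\va}$ be the hyperbolic area form of a pointed sphere. A cotangent vector to $\modm_{0,n}$ is a meromorphic quadratic differential $q$ with at most simple poles at the labeled points. The Weil-Petersson metric is dual to the norm
\begin{equation} \label{eq:norm}
\|q\|^2_{\va}=\int\frac{|q|^2}{\rho_{\va}}
\end{equation}
and is K\"ahler \cite{WolChe,TZoHyp,STrWei,AMNWei}. The form $\omega_{\va}$ is its K\"ahler form multiplied by a constant independent of $\va$. The constant is fixed by (\ref{eq:fibre}) below, and for cusps it gives the usual normalisation $[\omega]=2\pi^2\kappa_1$.

Call $\va$ {\em general} if it is rational and $a_S\neq1$ for every $S$. In particular general weights have no cusps. Every $\va$ is the limit of a sequence $\va^k$ of general weights that increases strictly in each coordinate.

\begin{lemma} \label{th:mono}
For such a sequence, $\omega_{\va^k}\leq\omega_{\va}$ as $(1,1)$-forms, and $\omega_{\va^k}\to\omega_{\va}$ uniformly on compact sets.
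\end{lemma}
\begin{proof}
Near the $i$th point the density of $\rho_{\va}$ is comparable to $|z|^{-2a_i}$, or to $(|z|\log|z|)^{-2}$ at a cusp. So if $a_i'<a_i$ for all $i$, the function $\log(\rho_{\va'}/\rho_{\va})$ tends to $-\infty$ at the labeled points and attains its maximum elsewhere. At the maximum
\[ 0\geq dd^c\log(\rho_{\va'}/\rho_{\va})=(\rho_{\va'}-\rho_{\va})/2\pi, \]
so $\rho_{\va'}\leq\rho_{\va}$ everywhere. Thus $\rho_{\va^k}$ increases and is bounded by $\rho_{\va}$. The total areas converge to $2\pi\chi$, so the limit is $\rho_{\va}$ almost everywhere. By dominated convergence the norms (\ref{eq:norm}) decrease to $\|q\|_{\va}$, and the dual metrics increase pointwise to the metric for $\va$. Dini's theorem makes the convergence locally uniform.
\end{proof}

\subsection{A potential near the boundary.} \label{sec:pot}
Let $\va$ be general. Hassett \cite{HasMod} constructed a smooth projective compactification $X$ of $\modm_{0,n}$, with a birational morphism $\mbar_{0,n}\to X$ that is an isomorphism over $\modm_{0,n}$. It carries a universal nodal curve $f:\mathcal{C}\to X$ with sections $\sigma_1,\dots,\sigma_n$. The sections avoid the nodes, those labeled by $S$ can all meet only if $a_S<1$, and the $\bq$-line bundle
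\[ \mathcal{L}=K_{\mathcal{C}/X}+\sum_i a_i\sigma_i \]
is relatively ample. Let $\kappa_X=\langle\mathcal{L},\mathcal{L}\rangle$ be the Deligne pairing, a $\bq$-line bundle on $X$ with class $f_*(\mathcal{L}^2)$. It is ample \cite{PXuAmp}.

Choose a smooth hermitian metric on $\mathcal{L}$ whose curvature $\beta$ is positive along the fibres. Locally, let $\tau$ generate $K_{\mathcal{C}/X}$, let $y_i$ be an equation for $\sigma_i$, and let $e^{-\phi}$ be the squared norm of the frame $\tau\prod y_i^{-a_i}$. Then $\beta=dd^c\phi$, and
\[ \rho_0=e^{\phi}\prod_i|y_i|^{-2a_i}\cdot i\,\tau\wedge\bar\tau \]
is a well defined area form on each fibre. Over $\modm_{0,n}$ write $\rho_{\va}=e^u\rho_0$. On each fibre $u$ is continuous, has finite Dirichlet energy, and solves
\begin{equation} \label{eq:liou}
\beta+dd^cu=\rho_{\va}/2\pi.
\end{equation}
Both sides have total mass $\chi$.

We quote the fibre integral formula of Schumacher and Trapani \cite{STrWei}. In genus zero it amounts to the theorem of Takhtajan and Zograf \cite{TZoHyp} that the Liouville action is a K\"ahler potential. It states that on $\modm_{0,n}$
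\begin{equation} \label{eq:fibre}
\frac{\omega_{\va}}{2\pi^2}=f_*\big((\beta+dd^cu)^2\big)=f_*(\beta^2)+dd^c\mathcal{E},\qquad
\mathcal{E}=\int_{\rm fibre}u\,(2\beta+dd^cu).
\end{equation}

Let $\alpha$ be the curvature of a smooth metric on $\kappa_X$. Let $s$ be a section defining the divisor $\Delta=X-\modm_{0,n}$, with a smooth norm satisfying $\|s\|<e^{-3}$.

\begin{lemma} \label{th:pot}
On $\modm_{0,n}$ we have $\omega_{\va}/2\pi^2=\alpha+dd^c\varphi$, where $\varphi$ is smooth and, for some constant $C$,
\[ -C\log\log\|s\|^{-1}\leq\varphi\leq C. \]
\end{lemma}
\begin{proof}
The form $f_*(\beta^2)$ is the curvature of Deligne's metric on $\kappa_X$. For smooth hermitian line bundles on a flat projective family this metric is continuous on the whole base \cite{MorCon}. So $f_*(\beta^2)-\alpha$ is $dd^c$ of a bounded function, and it is enough to prove the inequalities for $\mathcal{E}$. We first show that, uniformly over $\modm_{0,n}$,
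\begin{equation} \label{eq:two}
\beta\leq C\rho_0\ \text{ on each fibre},\qquad \int_{\rm fibre}\rho_0\leq C\log\|s\|^{-1}.
\end{equation}
Since $\mathcal{C}$ is compact, these can be checked locally.

Near a smooth point of a fibre the first inequality is clear. If the sections labeled by $S\neq\emptyset$ pass through the point, then $\prod_{i\in S}|y_i|^{-2a_i}\leq\sum_{i\in S}|y_i|^{-2a_S}$. This has bounded integrals over the nearby fibres because $a_S<1$.

Near a node the family is $xy=t$ and we may take $\tau=dx/x$. On a fibre
\[ i\,dx\wedge d\bar x+i\,dy\wedge d\bar y=(|x|^2+|y|^2)\,i\,\tau\wedge\bar\tau, \]
which gives the first inequality. The integral of $i\,\tau\wedge\bar\tau$ is $O(\log|t|^{-1})$, and $t$ vanishes only on $\Delta$. This proves (\ref{eq:two}).

Now $\int u\,dd^cu\leq0$ on each fibre, so by (\ref{eq:liou})
\[ \frac1\pi\int u\,\rho_{\va}\ \leq\ \mathcal{E}\ \leq\ 2\int u\,\beta. \]
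Apply Jensen's inequality to the probability measures $\beta/\chi$ and $\rho_{\va}/2\pi\chi$:
\[ \int u\,\frac{\beta}{\chi}\leq\log\int e^u\frac{\beta}{\chi}\leq\log(2\pi C),\qquad
\int u\,\frac{\rho_{\va}}{2\pi\chi}\geq-\log\int\frac{\rho_0}{2\pi\chi}. \]
With (\ref{eq:two}) these give the two bounds.
\end{proof}

\section{Divisor classes on the moduli space} \label{sec:class}

\subsection{Weil-Petersson classes and polygon classes.}
For $2\leq|S|\leq n-2$ let $\delta_S=\delta_{S^c}$ be the boundary divisor of $\mbar_{0,n}$ along which a node separates $S$ from its complement. Sums over $S$ run over all such subsets, so an unrestricted sum meets each divisor twice. We use the standard relations \cite{ACoCal}
\begin{equation} \label{eq:rel}
\psi_i+\psi_j=\sum_{i\in S,\ j\notin S}\delta_S,\qquad \kappa_1=\sum_i\psi_i-\frac12\sum_S\delta_S,
\end{equation}
and, for the map $p$ that forgets the point $k$,
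\begin{equation} \label{eq:pb}
p^*\kappa_1=\kappa_1-\psi_k,\qquad p^*\psi_j=\psi_j-\delta_{\{j,k\}},\qquad p^*\delta_S=\delta_S+\delta_{S\cup\{k\}}.
\end{equation}

In this section we allow any $\va\in[0,1]^n$ with $\chi\geq0$. Put $b_S=(1-a_S)_+$ and $b_i=1-a_i$, and define
\begin{equation} \label{eq:kappa}
\kappa(\va)=\kappa_1-\sum_ib_i^2\psi_i+\sum_Sb_S^2\delta_S.
\end{equation}
This is a continuously differentiable function of $\va$.

For $\vr\in\br^n$ let $h=\frac12\sum r_i$, and call $\vr$ {\em polygonal} if $0\leq r_i\leq h$ for all $i$. For polygonal $\vr$ define
\begin{equation} \label{eq:P}
P(\vr)=\frac14\sum_S\min(r_S,r_{S^c})\,\delta_S-\frac12\sum_ir_i\psi_i.
\end{equation}
Fix $i$ and write $\min(r_S,r_{S^c})=r_{S^c}-2(h-r_S)_+$ for $S\ni i$. By (\ref{eq:rel}) we have $\sum_{S\ni i}r_{S^c}\delta_S=\sum_{j\neq i}r_j(\psi_i+\psi_j)$, and hence
\begin{equation} \label{eq:Pi}
P(\vr)=(h-r_i)\psi_i-\sum_{S\ni i}(h-r_S)_+\,\delta_S.
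\end{equation}
Let $\ve_1,\dots,\ve_n$ be the standard basis of $\br^n$. Part (i) of the next lemma is known, see \cite{AMNWei}, and we include its short proof.

\begin{lemma} \label{th:class}
\begin{enumerate}
\item[(i)] For general $\va$, the pull-back of $\kappa_X$ to $\mbar_{0,n}$ is $\kappa(\va)$.
\item[(ii)] The vector $\va+\chi\ve_i$ is polygonal, and
\begin{equation} \label{eq:deriv}
\frac{\partial\kappa(\va)}{\partial a_i}=2P(\va+\chi\ve_i).
\end{equation}
\item[(iii)] If $n\geq5$ and $a_k=0$, then $\kappa(\va)$ is the pull-back of the class of the remaining weights under the map that forgets $k$. The same holds for $P(\vr)$ if $r_k=0$.
\item[(iv)] If $\chi=0$ then $\kappa(\va)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) On the universal curve $p:\mbar_{0,n+1}\to\mbar_{0,n}$ put $D_i=\delta_{\{i,n+1\}}$ and $D_S=\delta_{S\cup\{n+1\}}$. The map to $\mathcal{C}$ contracts the fibres of $D_S\to\delta_S$ exactly when $a_S<1$. The pull-back of $\mathcal{L}$ differs from $K_p+\sum a_iD_i$ by a combination of these $D_S$, and has degree zero on the contracted curves. So it equals
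\[ \psi_{n+1}-\sum_ib_iD_i-\sum_Sb_SD_S. \]
At most one of $b_S$ and $b_{S^c}$ is non-zero. The terms of the square with non-zero image under $p_*$ are therefore
\[ \psi_{n+1}^2\mapsto\kappa_1,\quad D_i^2\mapsto-\psi_i,\quad D_S^2\mapsto-\delta_S,\quad \psi_{n+1}D_S\mapsto(|S|-1)\delta_S, \]
and $D_iD_S\mapsto\delta_S$ for $i\in S$. The coefficient of $\delta_S$ for $a_S<1$ is
\[ -b_S^2-2b_S(|S|-1)+2b_S(|S|-a_S)=b_S^2. \]

(ii) For $\vr=\va+\chi\ve_i$ we have $h=1+\chi$, so $\vr$ is polygonal. Also $h-r_S=1-a_S$ whenever $i\in S$. Thus (\ref{eq:Pi}) gives $P(\vr)=b_i\psi_i-\sum_{S\ni i}b_S\delta_S$, which is half the derivative of (\ref{eq:kappa}).

(iii) If $a_k=0$ then $b_k=1$, $b_{S\cup\{k\}}=b_S$, $b_{\{j,k\}}=b_j$ and $b_{\{j,k\}^c}=0$. If $r_k=0$ then the coefficient of the divisor $\delta_{\{j,k\}}$ in $P(\vr)$ is $r_j/2$. Both claims now follow from (\ref{eq:pb}).

(iv) When $\chi=0$ we have $1-b_i^2=a_i(2-a_i)$ and $1-b_S^2-b_{S^c}^2=a_Sa_{S^c}$. So by (\ref{eq:rel})
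\[ \kappa(\va)=\sum_{i<j}a_ia_j\Big(\psi_i+\psi_j-\sum_{i\in S,\ j\notin S}\delta_S\Big)=0. \qedhere \]
\end{proof}

As an example, start with five cusps and lower $a_1$ from $1$ to $0$. Along the way $P(\va+\chi\ve_1)=(1-a_1)\psi_1$, and integrating (\ref{eq:deriv}) recovers $\kappa_1=\psi_1+p^*\kappa_1$. The two summands define the maps $\mbar_{0,5}\to\bp^2$ and $\mbar_{0,5}\to\bp^1$. These two maps are all that we need in order to bound degrees for any $n$.

\subsection{Degrees of curves.}
Let $F$ be a fibre over $\modm_{0,n-1}$ of the map that forgets the point $n$. Then
\[ \kappa_1\cdot F=\psi_n\cdot F=n-3,\qquad \psi_j\cdot F=\delta_{\{j,n\}}\cdot F=1\quad(j<n), \]
and $F$ misses the other boundary divisors. Put $A(\va)=\kappa(\va)\cdot F$. By (\ref{eq:kappa})
\[ A(\va)=(n-3)(1-b_n^2)+\sum_{j<n}\big[-b_j^2+(1-a_j-a_n)_+^2+(a_j+a_n-1-\chi)_+^2\big], \]
so the right hand side of (\ref{eq:wp}) is $2\pi^2A(\va)$.

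Fix $x\in\modm_{0,n}$ and an irreducible curve $B\subset\mbar_{0,n}$ with multiplicity $m\geq1$ at $x$. Say that a set $Q$ of four labels {\em moves} if its cross-ratio is non-constant on $B$. The cross-ratios of the sets $\{1,2,k,n\}$ are coordinates on $\modm_{0,n}$, so some $Q$ containing $n$ moves.

\begin{lemma} \label{th:polb}
Let $\vr$ be polygonal. Suppose that $Q$ moves, that $n\in Q$, and that $r_n\leq r_j$ for all $j\in Q$. Put $\mu=\min(r_n,\,h-\max_ir_i)$. Then
\[ P(\vr)\cdot B\geq m\mu,\qquad 0\leq P(\vr)\cdot F\leq\mu. \]
\end{lemma}
\begin{proof}
By (\ref{eq:P}), $P(\vr+\vr')-P(\vr)-P(\vr')$ is a non-negative combination of boundary divisors. Since $B$ is not contained in the boundary, $\vr\mapsto P(\vr)\cdot B$ is superadditive. The cone of polygonal vectors is generated by the $\ve_i+\ve_j$ with $i\neq j$, which are the vertices of its slice $h=1$, and $P(\ve_i+\ve_j)=0$ by (\ref{eq:rel}). Hence $P(\vr)\cdot B\geq0$ for every polygonal $\vr$, and likewise $P(\vr)\cdot F\geq0$.

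Put $\ve_Q=\sum_{j\in Q}\ve_j$. By Lemma~\ref{th:class}(iii) and (\ref{eq:Pi}), $P(\ve_Q)$ is the pull-back of a point of $\mbar_{0,Q}=\bp^1$. For $k\notin Q$, $P(\ve_Q+2\ve_k)$ is the pull-back of $\psi_k$ from $\mbar_{0,Q\cup\{k\}}$. The latter is the hyperplane class of Kapranov's map to $\bp^2$, which is injective on $\modm_{0,5}$ \cite{KapCho}. Since $Q$ moves, neither map contracts $B$. Pulling back a general hyperplane through the image of $x$ gives
\begin{equation} \label{eq:basic}
P(\ve_Q)\cdot B\geq m,\qquad P(\ve_Q+2\ve_k)\cdot B\geq m.
\end{equation}

The vector $\vr'=\vr-\mu\ve_Q$ is non-negative and has half-sum $h'=h-2\mu$. For $j\in Q$ we have $r_j'\leq h'$, because $\mu\leq h-r_j$. If $\vr'$ is polygonal, superadditivity and (\ref{eq:basic}) give $P(\vr)\cdot B\geq m\mu$.

Otherwise $\nu=r_k-h'>0$ for some $k\notin Q$, and $\nu\leq\mu$ because $\mu\leq h-r_k$. The $k$th entry of $\vr''=\vr'-2\nu\ve_k$ is $2h'-r_k$, which is the sum of its other entries. So $\vr''$ is polygonal, and the decomposition
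\[ \vr=(\mu-\nu)\ve_Q+\nu(\ve_Q+2\ve_k)+\vr'' \]
again gives $P(\vr)\cdot B\geq m\mu$.

Finally, the largest entry of $\vr$ is attained at some $i\neq n$. Use (\ref{eq:Pi}) for this $i$ and keep only the term $S=\{i,n\}$ of the sum:
\[ P(\vr)\cdot F\leq(h-r_i)-(h-r_i-r_n)_+=\mu. \qedhere \]
\end{proof}

The lemma puts no lower bound on the weights outside $Q$. This is what allows us to send them to zero.

\begin{lemma} \label{th:wpb}
If $a_n$ is the smallest weight, then $\kappa(\va)\cdot B\geq mA(\va)$.
\end{lemma}
\begin{proof}
Choose a moving $Q$ containing $n$, and let $G(\va')=\kappa(\va')\cdot(B-mF)$. Suppose that $\va'$ agrees with $\va$ on $Q$ and that $i\notin Q$. Then $\va'+\chi(\va')\ve_i$ also agrees with $\va$ on $Q$, so (\ref{eq:deriv}) and Lemma~\ref{th:polb} give $\partial G/\partial a_i\geq0$ at $\va'$.

Starting from $\va$, lower the weights outside $Q$ to zero one at a time, and stop early if $\chi$ reaches $0$. The function $G$ does not increase along this path, so it is enough to show that $G(\va')\geq0$ at the end point $\va'$.

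If $\chi(\va')=0$ then $G(\va')=0$ by Lemma~\ref{th:class}(iv). Otherwise $\va'$ is supported on $Q$, and Lemma~\ref{th:class}(iii) gives $\kappa(\va')=cP(\ve_Q)$ with $c=\kappa(\va')\cdot F$. We have $c\geq0$, since $\kappa\cdot F$ vanishes when $\chi=0$ and, by (\ref{eq:deriv}), is non-decreasing in every weight. So $G(\va')=c\,(P(\ve_Q)\cdot B-m)\geq0$ by (\ref{eq:basic}).
\end{proof}

\section{Symplectic balls} \label{sec:ball}

We write $\rmax$ for a regularised maximum that agrees with the larger argument whenever the two arguments differ by at least $1$. If $\Omega+dd^cv_1$ and $\Omega+dd^cv_2$ are positive forms, then so is $\Omega+dd^c\,\rmax(v_1,v_2)$. We also use Moser's argument in the following form: two K\"ahler forms that differ by $dd^c$ of a compactly supported function are symplectomorphic.

\subsection{Lower and upper bounds.}
The first lemma is the gluing construction of Witt Nystr\"om \cite{WNyOko}, see also Eckl \cite{EckKah}, arranged so that it applies to open manifolds.

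\begin{lemma} \label{th:lower}
Let $(M,\Omega)$ be a K\"ahler manifold and let $z$ be coordinates centred at $x\in M$. Suppose that $v$ is smooth on $M-\{x\}$ with $\Omega+dd^cv>0$, and that $v=c\log|z|^2+O(1)$ near $x$. If $M$ is not compact, suppose also that $v\to-\infty$ at infinity. Then $w(M,\Omega)\geq c$.
\end{lemma}
\begin{proof}
Scale $z$ so that $U=\{|z|<1\}$ is relatively compact in the chart, and write $\Omega=dd^cg$ near $\overline U$. Take $0<c'<c$ and $0<\epsilon<1$, and define
\[ v_\epsilon=\begin{cases}
\rmax\big(v,\ c'\log(|z|^2+\epsilon^2)-g-C\big)&\text{on }U,\\
\rmax(v,-C)&\text{on }M-U.
\end{cases} \]
Here $C$ is so large, independently of $\epsilon$, that both expressions equal $v$ near $\partial U$. Since $c'<c$, there is $t>0$ independent of $\epsilon$ such that on $\{|z|<t\}$ the first expression equals its second argument.

So $v_\epsilon$ is smooth on $M$, the form $\Omega+dd^cv_\epsilon$ is K\"ahler, and $v_\epsilon+C$ has compact support. This form is therefore symplectomorphic to $\Omega$. On $\{|z|<t\}$ it is the Fubini-Study form $c'dd^c\log(|z|^2+\epsilon^2)$, which makes that set a standard ball with $\pi R^2=c't^2/(t^2+\epsilon^2)$. Let $\epsilon\to0$ and then $c'\to c$.
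\end{proof}

For the upper bound we use the non-squeezing theorem of Lalonde and McDuff \cite{LMcGeo}: the product of any symplectic manifold with a disc of area $\lambda$ has width at most $\lambda$.

\begin{lemma} \label{th:upper}
For general $\va$, $w(\modm_{0,n},\omega_{\va})\leq2\pi^2A(\va)$.
\end{lemma}
\begin{proof}
Put $\Omega=\omega_{\va}/2\pi^2$, $A=A(\va)$ and $Y=\modm_{0,n-1}$. Normalise the first three points to be $z_1=\infty$, $z_2=0$, $z_3=1$, and write $\zeta=z_n$. The preimage of $Y$ in $\mbar_{0,n}$ is $Y\times\bp^1$, and $\modm_{0,n}$ is the complement in it of the sections $\zeta=z_j$. Let $\eta=dd^c\log(1+|\zeta|^2)$, which has area $1$ on $\bp^1$.

Since $Y$ is open in affine space, its Picard group is trivial. So $\kappa_X$ pulls back to $\mathcal{O}_{\bp^1}(A)$ on $Y\times\bp^1$. By Lemma~\ref{th:pot}, $\Omega=A\eta+dd^cg$ on $\modm_{0,n}$, where $g$ is bounded above over each compact subset of $Y$. For $\epsilon>0$ put
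\[ g_\epsilon=g+\epsilon\log\frac{\prod_{j=2}^{n-1}|\zeta-z_j|^2}{(1+|\zeta|^2)^{n-1}},\qquad \lambda=A+(n-1)\epsilon. \]
Then $\Omega=\lambda\eta+dd^cg_\epsilon$ on $\modm_{0,n}$, and $g_\epsilon\to-\infty$ along all $n-1$ sections.

Let $K\subset\modm_{0,n}$ be compact. Since $Y$ is affine, it has a smooth strictly plurisubharmonic exhaustion $\xi$ with $\xi<-1$ on the image of $K$. Choose $C>0$ so large that $C\xi<g_\epsilon-1$ on $K$ and $C\xi>g_\epsilon+1$ over $\{1\leq\xi\leq2\}$. Define
\[ \tilde g=\rmax(g_\epsilon,C\xi)\ \text{ over }\{\xi<2\},\qquad \tilde g=C\xi\ \text{ over }\{\xi>1\}. \]
Then $\tilde g-C\xi$ has compact support in $\modm_{0,n}$. So $\lambda\eta+dd^c\tilde g$ is a K\"ahler form on $Y\times\bc$, and it equals $\Omega$ near $K$. By Moser's argument it is symplectomorphic to $C\,dd^c\xi+\lambda\eta$, the product of a form on $Y$ with a disc of area $\lambda$. Hence any ball contained in $K$ has $\pi R^2\leq\lambda$. As $K$ and $\epsilon$ are arbitrary, $w(\modm_{0,n},\Omega)\leq A$.
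\end{proof}

\subsection{Proofs of the width formulae.}

\begin{proof}[Proof of Theorem~\ref{th:wp}]
Suppose first that $\va$ is general, and fix $x\in\modm_{0,n}$. Lemmas~\ref{th:class}(i) and~\ref{th:wpb}, applied to strict transforms, show that the Seshadri constant
\[ \inf_{B\ni x}\frac{\kappa_X\cdot B}{\mathrm{mult}_xB} \]
equals $A(\va)$. Take a rational number $c$ with $0<c<A(\va)$. Since $\kappa_X$ is ample, $\kappa_X-cE$ is ample on the blow-up of $X$ at $x$, where $E$ is the exceptional divisor \cite[\S5.1]{LazPos}. So is $\kappa_X-cE-\epsilon\Delta$ for small rational $\epsilon>0$.

Choose $d$ so that $d(\kappa_X-cE-\epsilon\Delta)$ is very ample, and regard a basis $s_1,s_2,\dots$ of its sections as sections of $d\kappa_X$. Using the metric with curvature $\alpha$ and the function $\varphi$ of Lemma~\ref{th:pot}, set
\[ v=\frac1d\log\sum_l\|s_l\|^2-\varphi. \]
On $\modm_{0,n}-\{x\}$ the form $\omega_{\va}/2\pi^2+dd^cv$ is $1/d$ times the pull-back of the Fubini-Study form under an embedding, so it is positive. Near $x$ we have $v=c\log|z|^2+O(1)$. Finally, by Lemma~\ref{th:pot}
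\[ v\leq\epsilon\log\|s\|^2+C\log\log\|s\|^{-1}+O(1), \]
which tends to $-\infty$ along $\Delta$. Lemma~\ref{th:lower} gives $w\geq2\pi^2c$. Together with Lemma~\ref{th:upper} this proves the theorem for general $\va$.

Now let $\va$ be arbitrary. Choose general weights $\va^k$ as in Lemma~\ref{th:mono}, each with its $n$th entry smallest. Then $A(\va^k)\to A(\va)$. Since $\omega_{\va}\geq\omega_{\va^k}$, the functions $v$ constructed for $\va^k$ also satisfy the hypotheses of Lemma~\ref{th:lower} for $\omega_{\va}/2\pi^2$. This gives the lower bound.

For the upper bound, take a symplectic embedding of a closed ball of radius $R$ into $(\modm_{0,n},\omega_{\va})$. The pull-backs of the $\omega_{\va^k}$ converge uniformly to the standard form. So the radial primitives of the differences, and the resulting Moser vector fields, converge uniformly to zero. For any $R'<R$ and large $k$, the Moser flow is therefore defined up to time $1$ on the ball of radius $R'$, and embeds it symplectically in $(\modm_{0,n},\omega_{\va^k})$. Lemma~\ref{th:upper} gives $\pi R'^2\leq2\pi^2A(\va^k)$. Let $k\to\infty$ and $R'\to R$.
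\end{proof}

A ball in a polygon space may meet the boundary, so the upper bound there needs a different tool. Let $Z$ be a smooth projective variety, and let $\Gamma$ be a rational curve through a very general point whose degree, for some ample class, is least among rational curves through that point. Koll\'ar \cite{KolLow} and Ruan \cite{RuaVir} showed that some genus zero Gromov-Witten invariant of class $[\Gamma]$ with a point constraint is non-zero. By Gromov's argument \cite{GroPse,LuGro} it follows that
\begin{equation} \label{eq:gw}
w(Z,\Omega)\leq\int_\Gamma\Omega\quad\text{for every K\"ahler form }\Omega.
\end{equation}
Bonala and Cupit-Foutou \cite{BCuGro} used this bound to find the widths of Bott-Samelson varieties.

\begin{proof}[Proof of Theorem~\ref{th:pol}]
The generic vectors form open convex cones, called chambers. The space $\pol(\vr)$ is a projective K\"ahler manifold, namely the geometric invariant theory quotient of $(\bp^1)^n$ with weights $\vr$, and its complex structure depends only on the chamber \cite{KMiSym,KlySpa}. There is a morphism $\mbar_{0,n}\to\pol(\vr)$ which is an isomorphism over $\modm_{0,n}$ and pulls the K\"ahler class back to $4\pi P(\vr)$ \cite{KapCho,ASwNef}.

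Let $r_n$ be the shortest side, so that the right hand side of (\ref{eq:pol}) is $4\pi\mu$ with $\mu=\min(r_n,h-\max r_i)$. Lemma~\ref{th:polb} applies to every irreducible curve $B$ through a point $x\in\modm_{0,n}$, including $B=F$. It gives
\begin{equation} \label{eq:sesh}
P(\vr)\cdot B\geq\mu\,\mathrm{mult}_xB,\qquad P(\vr)\cdot F=\mu.
\end{equation}
Fix $0<\epsilon<1$. Choose a rational $\vr'$ with $r_n'$ smallest, so close to $(1-\epsilon)\vr$ that $\vr'$ and $\vr-\vr'$ both lie in the chamber of $\vr$.

By (\ref{eq:sesh}) for $\vr'$, the image of $F$ has least degree among all curves through $x$, for the ample class defined by $\vr'$. So (\ref{eq:gw}) gives $w(\pol(\vr))\leq4\pi P(\vr)\cdot F=4\pi\mu$.

Again by (\ref{eq:sesh}), that ample class has Seshadri constant $\mu(\vr')$ at $x$. For rational $0<c<\mu(\vr')$, sections on the blow-up give, as in the previous proof, a function $v$ satisfying the hypotheses of Lemma~\ref{th:lower} for the K\"ahler form of $\pol(\vr')$, with coefficient $4\pi c$. Since $P$ is linear on a chamber, the classes for $\vr$ and $\vr'$ differ by the K\"ahler class for $\vr-\vr'$. By the $dd^c$-lemma, $v$ plus a smooth function then satisfies the same hypotheses on $\pol(\vr)$. Hence $w(\pol(\vr))\geq4\pi\mu(\vr')$. Now let $\vr'\to\vr$.
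\end{proof}

\section{Use of the width formula}

\subsection{Special angles.}
The following statements are read off from (\ref{eq:wp}) and Lemma~\ref{th:wpb}.
\begin{enumerate}
\item[(i)] The Seshadri constant of $\kappa_1$ on $\mbar_{0,n}$ equals $n-3$ at every point of $\modm_{0,n}$.
\item[(ii)] If all angles are at most $\pi$, and in particular for every hyperbolic orbifold, the second line of (\ref{eq:wp}) vanishes and
\[ w=2\pi^2(n-3)-\frac12\sum_{j=1}^n\theta_j^2-\frac{n-4}{2}\max_j\theta_j^2. \]
\item[(iii)] Suppose that $\theta_1,\dots,\theta_{n-1}$ are the angles of a hyperbolic sphere of area $\mathcal{A}$. As $\theta_n\to2\pi$,
\[ w=(2\pi-\theta_n)\,\mathcal{A}+O\big((2\pi-\theta_n)^2\big). \]
\end{enumerate}
For cusps the volume of $\modm_{0,n}$ is $n!\,e^{O(n)}$ \cite{MZoInv}, which by itself would allow a width of order $n^2$. By Theorem~\ref{th:wp} an embedded ball has volume at most $(2\pi^2(n-3))^{n-3}/(n-3)!=e^{O(n)}$. So a single ball fills only a factorially small part of the moduli space.

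\subsection{Other moduli spaces.}
We have not treated geodesic boundary components or positive genus. For geodesic boundary of length $L_j$ one may try substituting $\theta_j^2=-L_j^2$ in (ii), but our proof uses the K\"ahler potential of Section~\ref{sec:pot} and the polygon classes, which we have only for real angles. In positive genus the fibres of the forgetful map are not spheres, so the proof of Lemma~\ref{th:upper} does not apply.

\end{document}
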